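\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=3.5cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[An elementary construction of waves of maximal height]{An elementary construction of waves of maximal height for nonlocal equations with homogeneous symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B10, 35B32, 35B65, 35C07, 47H10}
\keywords{Highest wave; fractional KdV equation; uniqueness; Schauder's theorem}

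\begin{document}

\begin{abstract}
Bruell and Dhara proved that the fractional Korteweg--de Vries equation with symbol $|k|^{-r}$, $r>1$, has a global branch of smooth periodic traveling waves which ends in a highest wave with an exactly Lipschitz crest. We give a short, self-contained proof that uses neither bifurcation theory nor Besov spaces. The gap between the wave speed and the crest height is taken as parameter. For each gap, Schauder's theorem provides an even wave with one crest per period, and a weighted integration by parts shows that it is unique. As a by-product, the highest wave is unique in this class and is the limit of the whole branch.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with periodic traveling waves of the fractional Korteweg--de Vries equation
\begin{equation}\label{eq:nonlocal}
 u_t+L_ru_x+uu_x=0,\qquad r>1,
\end{equation}
in which $L_r$ multiplies the $n$-th Fourier coefficient by $|n|^{-r}$ for $n\neq0$ and annihilates constants. A $2\pi$-periodic wave $u(t,x)=\phi(x-\mu t)$ of zero mean and speed $\mu$ is governed by the steady equation
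\begin{equation}\label{eq:steady}
 -\mu\phi+L_r\phi+\frac12\phi^2=B,
\end{equation}
and taking the mean shows that the constant is $B=\frac1{4\pi}\int_{-\pi}^{\pi}\phi^2\,dx$. A nontrivial wave is called \emph{highest} if $\max\phi=\mu$.

\medskip

The study of highest waves goes back to Stokes, whose conjecture on the corner of the extreme water wave was proved in \cite{AFT}. For nonlocal model equations the standard method is due to Ehrnstr\"om and Wahl\'en \cite{EW}, who treated the Whitham equation. One constructs small waves by local bifurcation and continues them by the analytic global theory in \cite{BT}. Nodal properties and bounds on the speed then exclude the unwanted alternatives, and a separate analysis determines the regularity of the limit. Bruell and Dhara \cite{BD} carried out this program for \eqref{eq:nonlocal} and found that the highest wave is exactly Lipschitz for every $r>1$. The same scheme was later applied to other symbols by Le \cite{Le}, {\O}rke \cite{O}, and Hildrum and Xue \cite{HX}; see \cite{Lien} for a recent account. For symbols of order at least $-1$ there are also computer-assisted constructions of highest waves \cite{D,DG,EGV}. When $r=2$ the steady problem reduces to an ordinary differential equation, and Geyer and Pelinovsky \cite{GP} proved that its peaked wave is unique.

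\medskip

Our aim is to prove the main theorem of \cite{BD} by elementary means. We prescribe the gap $a=\mu-\max\phi$. The central observation is that the gap \emph{determines} an even wave with one crest per period. Once this is known, any compactness argument that yields a wave for each $a$ yields a continuous curve of waves. This makes local and global bifurcation theory unnecessary, together with the Lyapunov--Schmidt computation and the exclusion of alternatives. The regularity bootstrap at the crest is replaced by a uniform slope bound, which is read off at the steepest point of a smooth wave. Beyond basic real analysis and Fourier series, we rely only on the theorems of Arzel\`a--Ascoli and Schauder.

Several ingredients have a history. The square-root form of the equation and the positivity of $L_r$ on odd functions are taken from \cite{EW,BD}, and the integral formula for the kernel is recorded in \cite[Section 3]{BD}; we include the proofs. Cone methods for Nekrasov's equation, whose structure is similar, go back to Krasovskii \cite{Kr} and Keady and Norbury \cite{KN}. Ehrnstr\"om, Nik, and Walker \cite{ENW} index Whitham waves by their relative height, starting from the branches of \cite{EW}. Evaluation at the steepest point is Seliger's device from the theory of wave breaking \cite{S}. Lemma~\ref{lem:cot} is in the spirit of the weighted inequalities of C\'ordoba, C\'ordoba, and Fontelos \cite{CCF}, and a cotangent weight is used for a periodic blow-up problem in \cite{CHKLSY}.

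\subsection{Main result and outline of the paper}

Throughout, a solution of \eqref{eq:steady} is a pair $(\phi,\mu)$ in which $\phi$ is continuous on $\T:=\R/2\pi\Z$ and has zero mean.

\begin{theo}[Main theorem]\label{thm:main}
Let $r>1$, let $k\geq1$ be an integer, and put $\mu_k^*=k^{-r}$. Equation \eqref{eq:steady} has a global branch
\[
 s\mapsto(\phi_k(s),\mu_k(s)),\qquad s\geq0,
\]
of even, $\frac{2\pi}{k}$-periodic solutions, continuous with values in $C^m(\T)\times(0,\infty)$ for every integer $m\geq 0$, with the following properties.
\begin{itemize}
\item[(i)] The branch bifurcates from the trivial solutions at $(\phi_k(0),\mu_k(0))=(0,\mu_k^*)$. For $s>0$ the wave $\phi_k(s)$ is nontrivial and smooth, and
\[
 \mu_k(s)-\max\phi_k(s)=k^{-r}e^{-s}.
\]
\item[(ii)] As $s\to\infty$, the branch converges uniformly to a solution $(\bar\phi_k,\bar\mu_k)$ of \eqref{eq:steady} with $\bar\phi_k(0)=\bar\mu_k>0$. In particular, this convergence holds along a subsequence of any unbounded sequence of parameters.
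\item[(iii)] The wave $\bar\phi_k$ increases strictly on $(-\frac\pi k,0)$ and is Lipschitz continuous on $\R$. This regularity is exact at the crests $\frac{2\pi}{k}\Z$: there are $c_1,c_2>0$ with
\[
 c_1|x|\leq\bar\mu_k-\bar\phi_k(x)\leq c_2|x|\qquad\mbox{for}\quad |x|\leq\tfrac\pi k.
\]
\item[(iv)] Every nontrivial, even, $\frac{2\pi}{k}$-periodic solution with $\phi\leq\mu$ that is nondecreasing on $(-\frac\pi k,0)$ either lies on the branch or equals $(\bar\phi_k,\bar\mu_k)$.
\end{itemize}
\end{theo}

Parts (i)--(iii) contain \cite[Theorem 1.1]{BD}, and by (iv) the branch consists of the same waves as the one constructed there. To our knowledge, part (iv) and the convergence of the whole branch are new for $r\neq2$.

\medskip

Section~\ref{S:Setting} rewrites \eqref{eq:steady} as an equation in a cone, and Section~\ref{S:Fourier} provides two estimates for the multiplier on this cone. The slope bound and the uniqueness theorem are proved in Section~\ref{S:Properties}. In Section~\ref{S:Global} we construct the branch and deduce Theorem~\ref{thm:main}. Section~\ref{S:RO} identifies the limiting wave for $r=2$.

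\section{Functional-analytic setting and conventions}\label{S:Setting}

We fix $r>1$ and write $L=L_r$. With $f*g(x)=\int_{-\pi}^\pi f(x-y)g(y)\,dy$ we have
\[
 Lf=K*f,\qquad K(x):=\frac1\pi\sum_{n=1}^\infty n^{-r}\cos nx.
\]
The kernel $K$ is even, and it is continuous because $r>1$. Set
\[
 Tf:=2\big(Lf-(Lf)(0)\big).
\]
In terms of $U=\mu-\phi$, the left-hand side of \eqref{eq:steady} equals $\frac12U^2-LU-\frac12\mu^2$. Hence solutions of \eqref{eq:steady} with $\phi\leq\mu$ correspond one-to-one to continuous solutions $U\geq0$ of
\begin{equation}\label{eq:U}
 U^2=a^2+TU,\qquad a\geq0.
\end{equation}
Here necessarily $a=U(0)$, and the wave is recovered by
\begin{equation}\label{eq:back}
 \mu=\frac1{2\pi}\int_{-\pi}^\pi U\,dx,\qquad\phi=\mu-U.
\end{equation}
Trivial waves correspond to constant $U$. We study \eqref{eq:U} in the closed convex cone
\[
 \cP:=\{U\in C(\T)\mid U\mbox{ is nonnegative, even, and nondecreasing on }[0,\pi]\}.
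\]
The amplitude of a wave will be measured by the linear functional
\[
 \ell(f):=-\int_0^\pi f(x)\cos x\,dx.
\]
For $U\in\cP$, integration by parts gives the Stieltjes integral $\ell(U)=\int_0^\pi\sin x\,dU(x)$. Thus $0\leq\ell(U)\leq U(\pi)$, and $\ell(U)=0$ precisely when $U$ is constant. Since $\ell$ vanishes on constants and $L$ leaves the first Fourier mode unchanged,
\begin{equation}\label{eq:first}
 \ell(a^2+TU)=2\ell(U)\qquad\mbox{for all}\quad U\in\cP.
\end{equation}

\section{The Fourier multiplier and its kernel}\label{S:Fourier}

\begin{lem}\label{lem:K}
The kernel $K$ is absolutely continuous, and there is $c>0$ such that $-K'(x)\geq c\sin x$ on $(0,\pi)$.
\end{lem}

\begin{proof}
Inserting $n^{-r}=\frac1{\Gamma(r)}\int_0^\infty t^{r-1}e^{-nt}\,dt$ and summing the geometric series, we find
\[
 K(x)=\frac1{2\pi\Gamma(r)}\int_0^\infty t^{r-1}\left(\frac{\sinh t}{\cosh t-\cos x}-1\right)dt.
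\]
For $0<x<2\pi$ we may differentiate under the integral, which gives
\[
 -K'(x)=\frac{\sin x}{2\pi\Gamma(r)}\int_0^\infty\frac{t^{r-1}\sinh t}{(\cosh t-\cos x)^2}\,dt.
\]
The last integral is smallest at $x=\pi$, where it is positive. This proves the inequality. Being even, continuous, and monotone and $C^1$ on $(0,\pi]$, the kernel is absolutely continuous.
\end{proof}

Put $M:=\|K'\|_{L^1(\T)}$. Since $(Tf)'=2K'*f$, we see that
\begin{equation}\label{eq:smoothing}
 T:C^m(\T)\to C^{m+1}(\T)\quad\mbox{is bounded for every integer }m\geq0.
\end{equation}
On odd functions, $L$ acts through the symmetric kernel
\begin{equation}\label{eq:G}
 G(x,y):=K(x-y)-K(x+y)=\frac2\pi\sum_{n=1}^\infty n^{-r}\sin nx\sin ny,\qquad x,y\in[0,\pi].
\end{equation}

\begin{lem}\label{lem:T}
The kernel $G$ is nonnegative. There are constants $\lambda>0$ and $\Lambda\geq1$ such that, for all $U\in\cP$ and $x\in[0,\pi]$,
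\begin{gather}
 (TU)'(x)=2\int_0^\pi G(x,y)\,dU(y)\geq\lambda\,\ell(U)\sin x,\label{eq:lower}\\
 0\leq TU(x)\leq\Lambda\,\ell(U).\label{eq:upper}
\end{gather}
\end{lem}

\begin{proof}
The identity in \eqref{eq:lower} follows from $(TU)'=2K'*U$ by integrating by parts and using that $U$ is even. By Lemma~\ref{lem:K}, the even periodic function $K-c\cos$ is nonincreasing on $[0,\pi]$. As $|x-y|\leq\min\{x+y,2\pi-x-y\}$, we obtain
\[
 G(x,y)\geq c\big(\cos(x-y)-\cos(x+y)\big)=2c\sin x\sin y.
\]
This gives $G\geq0$ and \eqref{eq:lower} with $\lambda=4c$. In particular, $0=TU(0)\leq TU(x)\leq TU(\pi)$. Moreover,
\[
 \int_0^\pi G(x,y)\,dx\leq\|K(\cdot-y)-K(\cdot+y)\|_{L^1(\T)}\leq2M\min\{y,\pi-y\}\leq\pi M\sin y.
\]
Integrating the identity in \eqref{eq:lower} over $(0,\pi)$ therefore yields $TU(\pi)\leq2\pi M\ell(U)$.
\end{proof}

\section{A priori properties and uniqueness of periodic traveling waves}\label{S:Properties}

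The first lemma contains all the information on shape and regularity that we need.

\begin{lem}\label{lem:shape}
Let $U\in\cP$ be a nonconstant solution of \eqref{eq:U}. Then:
\begin{itemize}
\item[(i)] $U(x)^2\geq\lambda\,\ell(U)(1-\cos x)$ on $\T$, $U$ is $C^1$ on $(0,\pi]$, and $U'>0$ on $(0,\pi)$.
\item[(ii)] $a<1$.
\item[(iii)] If $a>0$, then $U$ is smooth and $\|U'\|_\infty\leq M$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\ell(U)>0$, $U^2\in C^1(\T)$, and $(U^2)'\geq\lambda\,\ell(U)\sin x$ on $[0,\pi]$ by \eqref{eq:lower}. All three claims follow.

(ii) Since $U>a$ on $(0,\pi)$, identity \eqref{eq:first} gives
\[
 \ell(U)=\frac12\ell(U^2)=\int_0^\pi UU'\sin x\,dx>a\,\ell(U).
\]

(iii) Smoothness follows by induction from $U=\sqrt{a^2+TU}\geq a$ and \eqref{eq:smoothing}. Differentiating \eqref{eq:U} twice, we get
\[
 UU''+(U')^2=K'*U'.
\]
At a point where $|U'|$ is maximal we have $U''=0$, and so $\|U'\|_\infty^2\leq M\|U'\|_\infty$.
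\end{proof}

To prove uniqueness, we shall differentiate the equation for the difference $h$ of two solutions and test it with $h\cot\frac x2$. The next lemma shows that the nonlocal term is then controlled by the mean of $h$ alone.

\begin{lem}\label{lem:cot}
Let $h\in C(\T)$ be even and of bounded variation, with $h(x)=O(|x|^{1/2})$ as $x\to0$. Then
\[
 \int_0^\pi h\,(Th)'\cot\frac x2\,dx\leq\frac1\pi\left(\int_0^\pi h\,dx\right)^2.
\]
\end{lem}

\begin{proof}
Let $\sum_{n\geq0}h_n\cos nx$ be the Fourier series of $h$, and put $S_n=h_0+\dots+h_n$. Since $h_n=O(1/n)$ and $r>1$, the series
\[
 (Th)'(x)=-2\sum_{n=1}^\infty n^{1-r}(S_n-S_{n-1})\sin nx
\]
converges uniformly. The identity $\sin nx\cot\frac x2=1+2\sum_{j=1}^{n-1}\cos jx+\cos nx$ shows that
\[
 \int_0^\pi h\sin nx\cot\frac x2\,dx=\frac\pi2(S_{n-1}+S_n).
\]
As $h\cot\frac x2$ is integrable, we may integrate term by term and obtain
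\[
 \int_0^\pi h\,(Th)'\cot\frac x2\,dx=\pi\sum_{n=1}^\infty n^{1-r}\big(S_{n-1}^2-S_n^2\big).
\]
The $N$-th partial sum of the last series is
\[
 S_0^2-\sum_{n=1}^{N-1}\big(n^{1-r}-(n+1)^{1-r}\big)S_n^2-N^{1-r}S_N^2\leq S_0^2,
\]
and $S_0=\frac1\pi\int_0^\pi h\,dx$.
\end{proof}

The mean will be absorbed with the help of the following bound.

\begin{lem}\label{lem:weight}
Every nonconstant solution $U\in\cP$ of \eqref{eq:U} satisfies
\[
 \int_0^\pi\frac{1-\cos x}{U(x)}\,dx\leq\pi.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:shape}~(i), the function $g(x)=\sin x/U(x)$ is positive and bounded on $(0,\pi)$. Put
\[
 I:=\int_0^\pi g\sin x\,dx=\int_0^\pi Ug^2\,dx.
\]
We apply Schur's test with the positive function $U'$. By \eqref{eq:U} and \eqref{eq:lower} we have $\int_0^\pi G(x,y)U'(y)\,dy=U(x)U'(x)$, and clearly
\[
 2g(x)g(y)\leq g(x)^2\frac{U'(y)}{U'(x)}+g(y)^2\frac{U'(x)}{U'(y)}.
\]
Since $G$ is nonnegative and symmetric, it follows that
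\[
 \int_0^\pi\!\!\int_0^\pi G(x,y)g(x)g(y)\,dx\,dy\leq\int_0^\pi Ug^2\,dx=I.
\]
By \eqref{eq:G}, the left-hand side equals $\frac2\pi\sum_{n\geq1}n^{-r}\big(\int_0^\pi g\sin nx\,dx\big)^2\geq\frac2\pi I^2$. Hence $I\leq\frac\pi2$.

Now write $1-\cos x=2\sin^2x+q(x)$, where
\[
 q(x)=\cos2x-\cos x=(2\cos x+1)(\cos x-1).
\]
The function $q$ has integral zero over $(0,\pi)$, is negative on $(0,\frac{2\pi}3)$, and is positive on $(\frac{2\pi}3,\pi)$. As $1/U$ is decreasing,
\[
 \int_0^\pi\frac{1-\cos x}{U(x)}\,dx=2I+\int_0^\pi q(x)\left(\frac1{U(x)}-\frac1{U(2\pi/3)}\right)dx\leq2I\leq\pi.\qedhere
\]
\end{proof}

\begin{theo}[Uniqueness]\label{thm:unique}
For each $a\geq0$, equation \eqref{eq:U} has at most one nonconstant solution in $\cP$.
\end{theo}

\begin{proof}
Let $U$ and $V$ be two such solutions, and put $h=U-V$ and $W=\frac12(U+V)$. Then
\begin{equation}\label{eq:difference}
 2Wh=Th.
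\end{equation}
The function $h$ has bounded variation, and $h^2\leq2W|h|=|Th|=O(|x|)$ as $x\to0$. Thus Lemma~\ref{lem:cot} applies, and $Wh^2=O(|x|^{3/2})$. On $(0,\pi]$, equation \eqref{eq:difference} gives
\[
 h\,(Th)'=2h(Wh)'=(Wh^2)'+W'h^2.
\]
We multiply by $\cot\frac x2$, whose derivative is $-1/(1-\cos x)$, and integrate by parts over $(\e,\pi)$. The boundary term is zero at $\pi$ and $O(\e^{1/2})$ at $\e$. Letting $\e\to0$ and using Lemma~\ref{lem:cot}, we find
\begin{equation}\label{eq:energy}
 \int_0^\pi\frac{Wh^2}{1-\cos x}\,dx+\int_0^\pi W'h^2\cot\frac x2\,dx\leq\frac1\pi\left(\int_0^\pi h\,dx\right)^2.
\end{equation}
Both integrands on the left are nonnegative, so both integrals are finite. On the other hand, $\frac1W\leq\frac12\big(\frac1U+\frac1V\big)$, so the Cauchy--Schwarz inequality and Lemma~\ref{lem:weight} yield
\[
 \left(\int_0^\pi h\,dx\right)^2\leq\int_0^\pi\frac{1-\cos x}{W}\,dx\int_0^\pi\frac{Wh^2}{1-\cos x}\,dx\leq\pi\int_0^\pi\frac{Wh^2}{1-\cos x}\,dx.
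\]
Consequently the second integral in \eqref{eq:energy} vanishes. Since $W'>0$ on $(0,\pi)$, we conclude that $h=0$.
\end{proof}

\section{The global branch and proof of the main theorem}\label{S:Global}

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact. For $a\in[0,1]$ define
\[
 \Phi_a(U):=\sqrt{a^2+TU}.
\]
By \eqref{eq:smoothing} and Lemma~\ref{lem:T}, the map $(a,U)\mapsto\Phi_a(U)$ is continuous from $[0,1]\times\cP$ to $\cP$ in the uniform norm. To keep away from the constant fixed point, we restrict $\Phi_a$ to
\[
 \cD_a:=\{U\in\cP\mid U\leq R,\ \ell(U)\geq\delta_a\},\qquad R:=1+\Lambda,\qquad\delta_a:=\frac{1-a^2}{\Lambda}.
\]
For $U\in\cD_a$ and $V=\Phi_a(U)$ we have, uniformly in $a$,
\begin{equation}\label{eq:equi}
 |V(x)-V(y)|^2\leq|TU(x)-TU(y)|\leq2MR\,|x-y|.
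\end{equation}

\begin{prop}[Existence]\label{prop:exist}
For each $a\in[0,1)$, equation \eqref{eq:U} has exactly one nonconstant solution $U_a\in\cP$. It belongs to $\cD_a$.
\end{prop}

\begin{proof}
The set $\cD_a$ is closed and convex in $C(\T)$. It contains $1-\cos x$, because $R\geq2$ and $\ell(1-\cos x)=\frac\pi2>\delta_a$. Let $U\in\cD_a$ and $V=\Phi_a(U)$. By \eqref{eq:upper},
\[
 V^2\leq a^2+\Lambda\,\ell(U)\leq1+\Lambda R\leq R^2.
\]
The first of these inequalities and \eqref{eq:first} give
\[
 \ell(U)=\frac12\ell(V^2)=\int_0^\pi V\sin x\,dV(x)\leq\sqrt{a^2+\Lambda\,\ell(U)}\;\ell(V).
\]
The function $t\mapsto t/\sqrt{a^2+\Lambda t}$ is increasing on $(0,\infty)$ and fixes $\delta_a$. Therefore $\ell(V)\geq\delta_a$, and $\Phi_a$ maps $\cD_a$ into itself. The image is relatively compact by \eqref{eq:equi} and the Arzel\`a--Ascoli theorem. Schauder's theorem provides a fixed point, which is nonconstant since $\delta_a>0$. Uniqueness is Theorem~\ref{thm:unique}.
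\end{proof}

We complete the family by $U_1:=1\in\cD_1$. By Lemma~\ref{lem:shape}~(ii), this is the only solution of \eqref{eq:U} in $\cP$ for $a=1$. Hence, for every $a\in[0,1]$, the function $U_a$ is the only fixed point of $\Phi_a$ in $\cD_a$.

\begin{prop}[Continuity]\label{prop:cont}
The map $a\mapsto U_a$ is continuous from $[0,1]$ to $C(\T)$, and from $(0,1]$ to $C^m(\T)$ for every $m$.
\end{prop}

\begin{proof}
Let $a_j\to a$ in $[0,1]$. By \eqref{eq:equi}, the bounded sequence $(U_{a_j})$ is relatively compact in $C(\T)$. Each of its limit points lies in $\cD_a$ and is fixed by $\Phi_a$, so it equals $U_a$. Thus $U_{a_j}\to U_a$ uniformly. Suppose now that $a>0$ and that the convergence holds in $C^m(\T)$. By \eqref{eq:smoothing}, the functions $U_{a_j}^2=a_j^2+TU_{a_j}$ converge in $C^{m+1}(\T)$ to $U_a^2\geq a^2>0$, and so their square roots converge in $C^{m+1}(\T)$ as well.
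\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $L[f(k\,\cdot)]=k^{-r}(Lf)(k\,\cdot)$, the scaling
\[
 (\phi,\mu)\mapsto\big(k^{-r}\phi(k\,\cdot),\,k^{-r}\mu\big)
\]
maps the $2\pi$-periodic solutions of \eqref{eq:steady} bijectively onto the $\frac{2\pi}k$-periodic ones. It therefore suffices to treat $k=1$.

Let $(\phi_1(s),\mu_1(s))$ be the wave that \eqref{eq:back} assigns to $U_a$ with $a=e^{-s}$, and let $(\bar\phi_1,\bar\mu_1)$ be the wave assigned to $U_0$. All these speeds are positive, being means of nonnegative functions that do not vanish identically. By Proposition~\ref{prop:cont}, the branch is continuous in $C^m(\T)\times(0,\infty)$ for every $m$ and converges uniformly to $(\bar\phi_1,\bar\mu_1)$ as $s\to\infty$. It starts at $(0,1)$ because $U_1=1$, and for $s>0$ its waves are nontrivial and smooth by Proposition~\ref{prop:exist} and Lemma~\ref{lem:shape}~(iii). Together with $\min U_a=U_a(0)=a$, this proves (i) and (ii).

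For $a>0$ the functions $U_a$ have the common Lipschitz constant $M$ by Lemma~\ref{lem:shape}~(iii), and their uniform limit $U_0=\bar\mu_1-\bar\phi_1$ inherits it. By Lemma~\ref{lem:shape}~(i), the even function $U_0$ increases strictly on $(0,\pi)$. Since $1-\cos x\geq2x^2/\pi^2$ for $|x|\leq\pi$, the same lemma gives
\[
 \frac{\sqrt{2\lambda\,\ell(U_0)}}{\pi}\,|x|\leq\bar\mu_1-\bar\phi_1(x)\leq M|x|\qquad\mbox{for}\quad|x|\leq\pi,
\]
where $\ell(U_0)\geq\delta_0>0$. This proves (iii).

Finally, if $(\phi,\mu)$ is as in (iv), then $\mu-\phi$ is a nonconstant solution of \eqref{eq:U} in $\cP$. By Lemma~\ref{lem:shape}~(ii) and Proposition~\ref{prop:exist}, it equals $U_a$ for some $a\in[0,1)$.
\end{proof}

\begin{rem}
Two further features of the curve in \cite{BD}, which are not part of the main theorem, are easily recovered. Let $k=1$.

(a) The branch leaves the trivial solutions in the direction $\cos x$. Indeed, for $\phi=\phi_1(s)$ the function $\psi=\phi/\|\phi\|_\infty$ satisfies $\mu_1(s)\psi=L\psi+O(\|\phi\|_\infty)$. As $L$ is compact on $C(\T)$, every sequence $s_j\to0$ has a subsequence along which $\psi$ converges uniformly. The limit is an even fixed point of $L$ of norm one that is nonincreasing on $[0,\pi]$, so it is $\cos x$.

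(b) The branch is real analytic in $C(\T)\times\R$ for $s>0$. For $0<a<1$, the linearization $2U_a-T$ of \eqref{eq:U} is a compact perturbation of an isomorphism of the even continuous functions. An element $h$ of its kernel is smooth, vanishes at $0$, and solves \eqref{eq:difference} with $W=U_a$. The proof of Theorem~\ref{thm:unique} shows that $h=0$, so the analytic implicit function theorem applies.
\end{rem}

\section{Application to the reduced Ostrovsky equation}\label{S:RO}

For $r=2$, two differentiations turn \eqref{eq:steady} into $(\frac12\phi^2-\mu\phi)''=\phi$. This is the traveling-wave form of the reduced Ostrovsky equation $(u_t+uu_x)_x=u$. Its peaked wave is known explicitly (see \cite{GP} and \cite[Section 6]{BD}), and our uniqueness theorem identifies it as the end of the branch without a phase-plane analysis.

\begin{cor}
For $r=2$ and $k=1$, the branch of Theorem~\ref{thm:main} converges to
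\[
 \bar\phi_1(x)=\frac{3(|x|-\pi)^2-\pi^2}{18}\quad(|x|\leq\pi),\qquad\bar\mu_1=\frac{\pi^2}9.
\]
\end{cor}

\begin{proof}
The function $U(x)=\frac16|x|(2\pi-|x|)$, $|x|\leq\pi$, belongs to $\cP$ and has mean $\frac{\pi^2}9$. Its square lies in $C^2(\T)$, and
\[
 \big(\tfrac12U^2\big)''=\tfrac{\pi^2}9-U=(L_2U)''.
\]
Hence the periodic function $\frac12U^2-L_2U$ is constant, and $U$ solves \eqref{eq:U} with $a=0$. By Theorem~\ref{thm:unique}, $U=U_0$, and \eqref{eq:back} gives the stated formulas.
\end{proof}

\end{document}
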